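# Optimal free-fermion encoding for the quantum circuit simulation of linear optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant, how many free-fermion modes are needed to simulate $N$ bosons in an $M$-mode linear-optical network exactly. By the Jordan-Wigner transformation, this is also the number of qubits in a matchgate simulation. The known protocol uses $NM$ qubits for ideal bosons and $NMd$ for bosons with $d$ internal states. We remove the dependence on $d$ and reduce the count to $O(N^{1-1/M})$ for large $N$. We prove matching lower bounds for all $N$ and $M$, and obtain the exact leading constant for fixed $M\ge3$. As an application, two-mode interference of $N$ photons is simulated by an XY chain of about $2\sqrt N$ qubits.

## I. Introduction

A digital simulation of bosons starts from an encoding into qubits, and the encoding decides which interactions the simulator must provide. Linear optics is a natural test case, since its particles do not interact and yet its output is believed to be classically hard to sample [1].

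Several boson to qubit encodings are available. Binary occupation numbers need only $O(M\log N)$ qubits [2], but the known exact beam-splitter circuits are then large [3]. First quantization handles partial distinguishability with a register for each photon [4]. Recent approximate algorithms achieve gate counts polylogarithmic in $N$ [5,6], logarithmic depth [7], and shared synthesis of many copies of a unitary [8]. These methods use general-purpose qubit gates.

A different approach keeps the dynamics free. Shchesnovich showed that entangled noninteracting fermions can behave as bosons [9]. Chin, Kim and Huh [10] combined this with the Jordan-Wigner (JW) transformation and obtained an exact protocol on $NM$ qubits, or $NMd$ qubits with $d$ internal states. Ivanov studied simpler fermionic inputs, proving hardness of their amplitudes rather than a simulation of bosons [11]. To our knowledge, every earlier free-fermion encoding uses more than $N$ modes, and the optimal number has not been determined.

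In this paper, we find that optimum. Instead of assigning one fermion to each boson, *we store many bosons in the collective motion of a filled Fermi sea.* For fixed $M$, *the protocol simulates arbitrarily distinguishable photons exactly with $O(N^{1-1/M})$ qubits and $O(N)$ two-qubit gates per interferometer.* We know of no earlier exact encoding, free-fermionic or not, that combines sublinear width with linear gate count. Our optimality statements concern free fermions: binary encodings remain smaller if interacting gates are allowed.

Some ingredients are known. Our Fermi seas are the quantum Hall droplets on $\mathbb{CP}^{M-1}$ studied by Karabali and Nair [12]. For $M=2$, the underlying algebra is Hermite reciprocity [13], and the couplings are those of the state-transfer chain of Ref. [14]. The contributions here are the resulting simulation protocol, its extension to all distinguishabilities, and the proof of optimality.

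Section II states the results and constructs the protocol. Section III proves the lower bounds and the sharp constant. Section IV treats Hong-Ou-Mandel (HOM) interference, and Section V concludes.

## II. Digitizing bosons with fermionic droplets

### A. Free-fermion encodings

Let $M\ge2$, and let $V_\lambda$ be the irreducible representation of $SU(M)$ labeled by a partition $\lambda$ with at most $M$ rows. Standard facts about these representations are taken from Ref. [13].

The state space of $N$ ideal bosons is $V_{(N)}$. With $d$ internal states it is

$$
\mathrm{Sym}^N(\mathbb C^M\otimes\mathbb C^d)=\bigoplus_{|\lambda|=N}V_\lambda\otimes V'_\lambda ,
$$

where $V'_\lambda$ carries the internal degrees of freedom. Interferometers, and detectors blind to the internal state, act only on the factors $V_\lambda$. Any input is therefore equivalent to a mixture of states in the spaces $V_\lambda$, whatever the value of $d$.

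Let $\mathcal G_L$ be the group generated by global phases and quadratic Hamiltonians on $L$ fermionic modes, with pairing terms allowed. Under the JW transformation, each element is a circuit of $O(L^2)$ nearest-neighbor matchgates on $L$ qubits [15].

We say that $L$ modes *carry* a representation $V$ if there are an isometry $E$ from $V$ into their Fock space and unitaries $G_U\in\mathcal G_L$ such that

$$
G_UE=E\,V(U)\qquad\text{for all }U\in SU(M). \tag{1}
$$

No continuity or group law is assumed for $U\mapsto G_U$. We define two mode counts:

- $F(N,M)$ is the least $L$ that carries $V_{(N)}$.
- $F^*(N,M)$ is the least $L$ that carries every $V_\lambda$ with $|\lambda|=N$, using the same $G_U$.

Thus $F$ describes ideal bosons and $F^*$ describes arbitrary distinguishability. Set

$$
D_k=\binom{M+k-1}{k},\qquad B_k=\binom{M+k-1}{M}=\frac{kD_k}{M},\qquad \kappa=\max\{k\ge1:B_k\le N\}.
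$$

We prove the following three statements.

**(A)** *For all $N\ge1$ and $M\ge2$,*

$$
\frac{NM}{4400\,\kappa}\le F(N,M)\le F^*(N,M)\le\frac{168\,NM}{\kappa}.
$$

**(B)** *For fixed $M\ge3$ and $N\to\infty$,*

$$
F\sim F^*\sim c_MN^{1-1/M},\qquad c_M=[(M-1)!]^{-1/M}\left[\frac{M^M}{(M-1)^{M-1}}\right]^{1-1/M}.
$$

*For two modes, $F(N,2)\sim\sqrt{2N}$.*

**(C)** *If $M>4N$, then $F=F^*=NM$.*

The constants in (A) are not optimized. Since $(k/M)^M\le B_k\le[e(1+k/M)]^M$, we have $\kappa=\Theta(MN^{1/M})$ for $N\ge6^M$. In this range (A) gives $\Theta(N^{1-1/M})$ with absolute constants. For $N\le M$ we have $\kappa=1$, and only the factor $d$ and a constant factor can be saved.

### B. Effective bosonic states of a Fermi sea

A *block of type $k$* consists of $D_k$ fermionic modes $f_m$, labeled by nonnegative integer vectors $m=(m_1,\dots,m_M)$ with $\sum_im_i=k$. Define

$$
\hat E_{ij}=\sum_m\sqrt{(m_i+1)m_j}\;f^\dagger_{m+e_i-e_j}f_m\quad(i\ne j),\qquad
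\hat E_{ii}=\sum_m m_i\,f^\dagger_mf_m . \tag{2}
$$

These are the second quantizations of the matrices of $\hat a_i^\dagger\hat a_j$ on $V_{(k)}$. They therefore satisfy the same commutation relations as the bosonic bilinears. For several blocks, we sum the operators over the blocks.

Call a set $S$ of modes *closed* if $m\in S$ implies $m+e_i-e_j\in S$ whenever $i<j$ and $m_j>0$. Occupy exactly the modes of a closed set. By the exclusion principle, every $\hat E_{ij}$ with $i<j$ annihilates this state. It is thus a highest-weight vector, and it generates an irreducible representation with highest weight $\sum_{m\in S}m$.

For $1\le t\le k$, we use the *droplet*

$$
S_{k,t}=\{m:m_1\ge t\}.
$$

This set is closed. Its elements are $te_1+m'$, where $m'$ runs over all vectors of degree $k-t$. Hence

$$
\sum_{m\in S_{k,t}}m=tD_{k-t}\,e_1+b\,(1,\dots,1),\qquad b=\frac{(k-t)D_{k-t}}{M}. \tag{3}
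$$

*The droplet therefore generates an exact copy of the space of $tD_{k-t}$ bosons, on which $\hat E_{ij}$ acts as $\hat a_i^\dagger\hat a_j+b\,\delta_{ij}$.* The droplet itself represents the state with all bosons in mode 1.

Highest weights add under tensor products, so a product of droplets stores the sum of their boson numbers. The encoding of Ref. [10] is the special case of $N$ blocks of type 1.

We now fix $t=\max\{1,\lfloor k/M\rfloor\}$ and call $C_k=tD_{k-t}$ the *capacity* of the block. Then $C_1=1$ and

$$
B_k/6\le C_k\le B_k. \tag{4}
$$

The upper bound follows from $C_k\le\sum_m m_1=B_k$. For the lower bound with $k\le M$, we have $C_k=kD_k/(k+M-1)\ge B_k/2$. For $k>M$, we have $t\ge k/(2M)$ and

$$
\frac{D_{k-t}}{D_k}=\prod_{i=1}^{M-1}\Big(1-\frac t{k+i}\Big)\ge\Big(1-\frac1M\Big)^{M-1}>\frac1e ,
$$

so $C_k\ge B_k/(2e)$. By Eq. (4), a block of type $k$ uses at most $6M/k$ modes per boson.

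### C. One system for all distinguishabilities

We construct a fixed pool of blocks with the following property. For any nonnegative integers $N_1,\dots,N_M$ with sum at most $N$, the pool contains disjoint groups of blocks whose capacities are exactly $N_1,\dots,N_M$.

First observe that

$$
\frac{B_{2k}}{B_k}=\prod_{i=0}^{M-1}\frac{2k+i}{k+i}\ge\prod_{i=0}^{M-1}\frac{2+i}{1+i}=M+1\ge3. \tag{5}
$$

Let $K$ be the largest power of two with $MB_K\le N$, and let $K=1$ if there is none. In either case $MB_{2K}>N$. Equation (5) gives $B_{4K}>N$, so $\kappa<4K$.

Decompose each $N_s$ greedily into the capacities $C_K,C_{K/2},\dots,C_1$. Since $C_1=1$, no remainder is left.

The blocks of type $K$ hold at most $N$ bosons altogether. Before type $k=K/2^i$ is used, with $i\ge1$, each of the $M$ remainders is smaller than $C_{2k}$. The total load on this type is therefore at most

$$
MB_{2k}\le3^{1-i}MB_K\le3^{1-i}N .
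$$

For each type, put into the pool as many blocks as its maximal load can fill. The number of modes is at most

$$
\frac{6NM}{K}\Big(1+\sum_{i\ge1}2^i3^{1-i}\Big)=\frac{42NM}{K}\le\frac{168NM}{\kappa}. \tag{6}
$$

The total capacity is at most $5N/2$.

Leaving the unused blocks empty, the pool carries $V_{(N_1)}\otimes\dots\otimes V_{(N_M)}$. For $N_s=\lambda_s$, this product contains $V_\lambda$ by the Pieri rule. So *the pool carries every $V_\lambda$ with $|\lambda|\le N$*, which proves the upper bound in (A).

If $M>4N$, then $K=1$ and the pool has exactly $NM$ modes. This is the upper bound in (C).

### D. Simulating with qubits

After the JW transformation, each mode of the pool is one qubit. We allow CNOT and arbitrary one-qubit gates, and the simulation proceeds as follows.

**1. Preparation.** A product of droplets is a computational basis state, and it represents $|N,0,\dots,0\rangle$. To reach $|n_1,\dots,n_M\rangle$, we fill modes $j=2,\dots,M$ in turn.

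Suppose mode 1 holds $a>0$ bosons and mode $j$ is empty. After an encoded beam splitter of reflectivity $n_j/a$, the occupation of mode $j$ is binomial with most likely value $n_j$. That value has probability at least $1/(a+1)$. Amplitude amplification with a known success probability [16] reaches it exactly, with a known phase, in $O(\sqrt N)$ rounds. The required selective phases depend only on the value of $\hat E_{jj}$. They preserve the encoded space and can be applied with a reversible counter.

For partial distinguishability, let port $i$ contain $n_i$ photons in a pure internal state $\phi_i$. Mixtures of such inputs are sampled classically. The $\phi_i$ span at most $M$ dimensions, so we may take $d\le M$. We then perform four steps.

- Prepare, port by port, the multinomial superposition of the occupations $n_{is}$ of the internal basis states $s$ in a binary register.
- Measure the totals $N_s=\sum_in_{is}$. They commute with the evolution and the detection, so the output statistics are unchanged.
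- Assign a group of blocks of capacity $N_s$ to each $s$. Prepare its Fock state as above, controlled on the register, correcting the known phases.
- Erase the register using the values of $\hat E_{ii}$ in each group.

Each controlled transfer depends on two integers of size at most $N$, so the gate count is polynomial in $N$ and $M$.

The register has at most $M\min\{N,M\lceil\log_2(N+1)\rceil\}$ qubits, which is $O(NM/\kappa)$. For $\kappa<4$ this follows from the first term. For $\kappa\ge4$ it follows from the second, because $N\ge B_4\ge M^4/24$ and $\kappa\le\sqrt{2N}$. The counters need $O(\log NM)$ further qubits.

**2. Evolution.** The interferometer $\exp(i\sum\Phi_{ij}\hat a_i^\dagger\hat a_j)$ is replaced by the free-fermion unitary $\exp(i\sum\Phi_{ij}\hat E_{ij})$. The two agree on the encoded space up to a global phase.

A beam splitter on modes $i,j$ splits a block into independent chains of length $p+1$, where $p=m_i+m_j$. Each chain needs $p(p+1)/2$ two-mode rotations, together with phases [17]. A block therefore needs

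$$
\tfrac12\sum_m(m_i+m_j)=B_k\le6C_k
$$

rotations, and the whole pool needs at most $15N$.

These rotations are two-qubit gates once the chains are contiguous in the JW order. Any reordering of $L$ fermionic modes can be done exactly with $O(L\log^2L)$ gates and no ancillas [18]. For fixed $M$ this cost is $o(N)$, so a full interferometer takes $O(N)$ two-qubit gates.

**3. Measurement.** Measure the pool in the computational basis, and let $w_i$ be the resulting value of the diagonal operator $\hat E_{ii}$. By Eq. (3), the photon numbers are

$$
n_i=w_i-\frac1M\Big(\sum_jw_j-N\Big). \tag{7}
$$

## III. Optimal number of modes

### A. A spectral constraint

We first show that any solution of Eq. (1) comes from a representation by quadratic Hamiltonians.

The pairs $(U,G)$ with $GE=EV(U)$ form a closed subgroup of the compact group $SU(M)\times\mathcal G_L$. This subgroup projects onto $SU(M)$, so its Lie algebra projects onto $\mathfrak{su}(M)$. In a compact Lie algebra, the kernel of this projection has a complementary ideal, which maps isomorphically onto $\mathfrak{su}(M)$.

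Inverting this isomorphism gives a representation $H\mapsto\hat H$ by quadratic Hamiltonians that intertwines with $V$. Here $H$ is a traceless Hermitian matrix. Since $\mathfrak{su}(M)$ is spanned by commutators, $\hat H$ has no scalar part.

Commutation with $\hat H$ defines a representation $R$ on the complex span of the $2L$ Majorana operators. It is the complexification of a real representation, so it is self-dual.

If $R(H)$ has eigenvalues $\pm\epsilon_1,\dots,\pm\epsilon_L$, then $\hat H$ has eigenvalues $\frac12\sum_j\pm\epsilon_j$. Thus $\|\hat H\|=\frac14\mathrm{Tr}|R(H)|$. For an irreducible representation $W$, write $h_W(H)=\mathrm{Tr}_W|H|/\dim W$. We obtain

$$
\|H\|_V\le\|\hat H\|=\frac14\sum_{W\subset R}h_W(H)\dim W\le\frac L2\max_{W\subset R}h_W(H), \tag{8}
$$

where the sum counts multiplicities and $\|H\|_V$ is the operator norm of $H$ on $V$.

From now on $V=V_{(N)}$. For $H_0=\mathrm{diag}(1,-1,0,\dots,0)$, the left-hand side of Eq. (8) equals $N$.

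### B. Lower bound for all $N$ and $M$

Let $W$ have highest weight $\lambda$ and Dynkin labels $a_s=\lambda_s-\lambda_{s+1}$. Write $s'=\min\{s,M-s\}$, and define

$$
\ell=\sum_{s=1}^{M-1}a_ss'.
$$

We show that $\ell$ bounds $h_W(H_0)$ from above and $\dim W$ from below.

*Weights.—* The function $\|\mu\|=\min_c\sum_i|\mu_i-c|$ is a permutation-invariant seminorm. It equals $s'$ on the $s$th fundamental weight, so $\|\lambda\|\le\ell$. Every weight $\mu$ of $W$ lies in the convex hull of the permutations of $\lambda$, and hence $\|\mu\|\le\ell$.

The average of $|\mu_1-\mu_2|$ over the permutations of $\mu$ is at most $2\|\mu\|/M$. Since weight multiplicities are permutation invariant,

$$
h_W(H_0)\le 2\ell/M. \tag{9}
$$

*Dimension.—* Grouping the factors of the Weyl dimension formula gives

$$
\dim W=\prod_{t=1}^{M-1}\prod_{i=1}^{M-t}\Big(1+\frac{\lambda_i-\lambda_{i+t}}t\Big)\ge\prod_{t=1}^{M-1}\Big(1+\frac{\sigma_t}t\Big), \tag{10}
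$$

where

$$
\sigma_t=\sum_{i=1}^{M-t}(\lambda_i-\lambda_{i+t})=\sum_sa_s\min\{s',t'\}.
$$

Since $s',t'\le M/2$, we have $\sigma_t\ge2\ell t'/M$. Also $\prod_t(t'/t)=\binom{M-1}{\lfloor M/2\rfloor}^{-1}\ge2^{1-M}$. Therefore

$$
\dim W\ge(\ell/M)^{M-1}. \tag{11}
$$

We also have $\sigma_t\ge\min\{\ell,t'\}$. For any integer $1\le q\le\min\{\ell,M/2\}$, it follows that

$$
\dim W\ge\prod_{t=q}^{M-q}\Big(1+\frac qt\Big)=\frac{\binom Mq}{\binom{2q-1}q}\ge4\Big(\frac M{4q}\Big)^q. \tag{12}
$$

*Proof of (A).—* We may assume $L\le NM/\kappa$. Put $k=\kappa+1$, so that $N<B_k$. Every $W\subset R$ then satisfies

$$
\dim W\le2L<2kD_k/\kappa\le4D_k. \tag{13}
$$

We use $\binom ab\le(ea/b)^b$ in two cases.

If $M\ge200k$, then $D_k\le(3M/k)^k$. Were $\ell\ge2k$, Eq. (12) with $q=2k$ would give

$$
\dim W\ge4(M/8k)^{2k}\ge4(3M/k)^k\ge4D_k,
$$

contradicting Eq. (13). Hence $\ell<2k$.

If $M<200k$, then $D_k\le[e(1+2k/M)]^{M-1}\le(550k/M)^{M-1}$. Equations (11) and (13) give $\ell<2200k$.

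In both cases $\ell<4400\kappa$. Equations (8) and (9) now yield $N\le4400\kappa L/M$, which completes the proof of (A).

*Proof of (C).—* Suppose $R$ contains an irreducible representation other than the trivial one, $\mathbb C^M$, and its dual. Its Dynkin labels dominate those of the adjoint, the symmetric square, the dual of the symmetric square, or an exterior power of degree $2\le s\le M-2$. The Weyl formula is increasing in each label, so

$$
2L\ge M(M-1)/2\ge2NM.
$$

Otherwise $h_W(H_0)\le2/M$ for every constituent, and Eq. (8) gives $L\ge NM$ directly.

*Approximate simulation.—* Allowing a constant error does not change the order of the bound for Hamiltonian simulators. Consider any representation $H\mapsto\hat H$ by quadratic Hamiltonians, with an arbitrary fixed input state and an arbitrary fixed measurement. Suppose it reproduces the photon counts for the input $|p,p,0,\dots\rangle$, with $N=2p$, at every beam-splitter angle $\theta$ to total variation error $\varepsilon<1/2$.

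The true probability of the outcome $(p,p)$ is $P_p(\cos2\theta)^2$, where $P_p$ is the Legendre polynomial. It equals 1 at $\theta=0$ and vanishes at some $0<\theta_0<\pi/(N+1)$ [19].

The beam-splitter generator is conjugate to $H_0$, so the simulator's state moves by trace distance at most $\theta_0\|\hat H_0\|$ between these angles. Hence $\|\hat H_0\|\ge(1-2\varepsilon)N/\pi$. The lower bound in (A) therefore holds with the additional factor $(1-2\varepsilon)/\pi$.

### C. The leading constant

We now prove (B). Asymptotic notation in this subsection refers to fixed $M$, and we first take $M\ge3$.

*Lower bound.—* Use $H_1=\mathrm{diag}(0,\dots,0,1)-I/M$, whose norm on $V_{(N)}$ is $N(1-1/M)$. Put $k_L=[(M-1)!\,L]^{1/(M-1)}$. We claim that, as $L\to\infty$,

$$
\max_{W\subset R}h_W(H_1)\le(1+o(1))\,\frac2M\Big(1-\frac1M\Big)^Mk_L. \tag{14}
$$

It suffices to consider sequences of constituents with $h_W(H_1)=\Omega(k_L)$. Since $h_W(H_1)\le\sum_sa_s$, some label satisfies $a_s=\Omega(k_L)$.

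The Weyl formula gives $\dim W\ge(a_s/M)^{s(M-s)}$, whereas $\dim W\le2L=O(k_L^{M-1})$. So $s=1$ or $s=M-1$, and by duality we may take $s=1$. The Weyl factors involving $\lambda_1$ then already have product $\Omega(L)$. Consequently $a_2,\dots,a_{M-1}$ are bounded.

For large $L$, such a $W$ is not self-dual, so its dual also occurs in $R$. Thus

$$
L\ge\dim W\ge D_{a_1}\ge a_1^{M-1}/(M-1)!,
$$

which means $a_1\le k_L$.

Normalize $\lambda_M=0$ and restrict $W$ to $U(M-1)$. The constituents are labeled by the weights $\nu$ that interlace $\lambda$. The entry $\nu_1$ ranges over $[\lambda_2,\lambda_1]$, independently of the other entries, which are bounded. The dimension of a constituent is $\nu_1^{M-2}+O(a_1^{M-3})$ times a factor that depends only on those other entries.

On this constituent, $H_1$ takes the value $a_1(x-1/M)+O(1)$, where $x=1-\nu_1/a_1$. The distribution of $x$ tends to the density $(M-1)(1-x)^{M-2}$ on $[0,1]$. Therefore

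$$
\frac{h_W(H_1)}{a_1}\to\int_0^1\Big|x-\frac1M\Big|(M-1)(1-x)^{M-2}dx=\frac2M\Big(1-\frac1M\Big)^M ,
$$

which proves Eq. (14). Substitution in Eq. (8) gives

$$
N\le(1+o(1))\,\frac{Lk_L}{M}\Big(1-\frac1M\Big)^{M-1},
$$

or equivalently $L\ge(1-o(1))c_MN^{1-1/M}$.

*Upper bound.—* We have $C_k\sim k^M(1-1/M)^{M-1}/M!$. For the least $k$ with $C_k\ge N$, one block has $D_k\sim c_MN^{1-1/M}$ modes. We show that this block and a negligible pool together carry every $V_\lambda$ with $|\lambda|=N$.

Let a bar denote projection onto vectors with zero sum. Consider the linear program

$$
\text{minimize }\sum_mg(m)\quad\text{subject to}\quad0\le g(m)\le1,\qquad\sum_mg(m)\bar m=\bar\lambda .
$$

By Eq. (3), it has the feasible point $g(m)=\sum_i(\lambda_i/C_k)\,\mathbf 1[m_i\ge t]$. Its dual maximizes

$$
z\cdot\lambda-\sum_m\max\{z\cdot m-1,0\}
$$

over zero-sum vectors $z$. The second term is permutation invariant and $\lambda$ is nonincreasing. We can therefore choose an optimal $z$ with $z_1\ge\dots\ge z_M$.

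The set $S=\{m:z\cdot m>1\}$ is then closed. It generates $V_\mu$ with $\mu=\sum_{m\in S}m$. By complementary slackness, an optimal $g$ equals the indicator of $S$ except where $z\cdot m=1$.

If $z=0$, there are no such exceptional points. Otherwise $z_1>z_M$, and each line in the direction $e_1-e_M$ contains at most one. There are thus $O(k^{M-2})$ of them, and $\bar\lambda-\bar\mu=O(k^{M-1})$.

Sort the entries of $\lambda-\mu$ and subtract the smallest. This gives a partition $\delta$ with $|\delta|=O(k^{M-1})$. The Parthasarathy-Ranga Rao-Varadarajan theorem [20] states that $V_\lambda\otimes V_\mu^*$ contains the irreducible representation with extremal weight $\lambda-\mu$, which is $V_\delta$. Equivalently,

$$
V_\lambda\subset V_\mu\otimes V_\delta .
$$

By Section II C, a single pool of $O(k^{(M-1)(1-1/M)})=o(D_k)$ modes carries all these $V_\delta$. This proves (B) for $M\ge3$.

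*Two modes.—* An irreducible representation of $SU(2)$ of dimension $D$ has $\mathrm{Tr}|H_0|\le D^2/2$. Equation (8) gives $N\le(2L)^2/8$, so $L\ge\sqrt{2N}$.

Conversely, for integer $s$, let the real spin-$s$ representation act on $2s+1$ Majorana operators, using $s+1$ modes. The largest eigenvalue of $\hat H_0$ is $s(s+1)/2$, and a corresponding eigenvector generates $V_{(s(s+1)/2)}$.

Take the largest $s$ with $s(s+1)/2\le N$, and place the remaining bosons, at most $s$, in a pool. This gives $F(N,2)\le\sqrt{2N}+O(N^{1/4})$ and completes the proof of (B).

## IV. Application: Hong-Ou-Mandel interference

### A. Ideal photons

For $M=2$, label the modes of a block by $j=m_1=0,\dots,k$. The beam-splitter Hamiltonian becomes an XY chain,

$$
\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1\;\cong\;\frac12\sum_{j=0}^{k-1}\sqrt{(j+1)(k-j)}\,(X_jX_{j+1}+Y_jY_{j+1}). \tag{15}
$$

The droplet with $k=2q-1$ and $t=q$ stores $q^2$ photons in $2q$ qubits. For example, 100 photons need 20 qubits, compared with 200 in Ref. [10]. Three modes behave similarly: $k=16$ and $t=6$ store 396 photons in 153 qubits instead of 1188.

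We work out $q=2$, where four qubits hold four photons.

*Preparation.—* The droplet $|0011\rangle$ represents $|4,0\rangle$. Applying $\hat E_{21}$ twice and normalizing gives

$$
|2,2\rangle\cong\tfrac1{\sqrt2}\big(|1001\rangle+|0110\rangle\big).
$$

*Evolution.—* Applying $e^{i\pi\hat H/4}$, with $\hat H$ given by Eq. (15), produces

$$
-\sqrt{\tfrac38}\,\big(|0011\rangle+|1100\rangle\big)-\tfrac1{2\sqrt2}\big(|1001\rangle+|0110\rangle\big).
$$

*Measurement.—* By Eq. (7), $n_1$ is the sum of the occupied positions minus one. The outcomes $(4,0)$, $(2,2)$ and $(0,4)$ have probabilities $3/8$, $1/4$ and $3/8$. The odd outcomes vanish, as expected in four-photon HOM interference.

### B. HOM dip

For two photons with internal overlap $\zeta$, one block of type 2 suffices. Its one-fermion sector carries $V_{(2)}$ and its vacuum carries $V_{(1,1)}$. This uses three qubits, where Ref. [10] uses eight.

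*Preparation.—* Prepare $|010\rangle$ with probability $(1+|\zeta|^2)/2$, which is the weight of the symmetric component. Otherwise prepare $|000\rangle$.

*Evolution.—* The balanced beam splitter maps $|010\rangle$ to $i(|100\rangle+|001\rangle)/\sqrt2$ and leaves $|000\rangle$ unchanged.

*Measurement.—* Equation (7) reads $|000\rangle$ as a coincidence and the other two outcomes as bunching. The coincidence probability is $(1-|\zeta|^2)/2$, which is the HOM dip [21].

## V. Conclusions

We have shown that an exact free-fermion simulation of $N$ bosons in $M$ modes needs $\Theta(NM/\kappa)$ modes, for ideal and partially distinguishable bosons alike. For fixed $M\ge3$, the optimum is $(1+o(1))c_MN^{1-1/M}$, so distinguishability does not even change the leading constant. In the dilute regime $M>4N$, the count $NM$ of Ref. [10] is exactly optimal, and no additional factor $d$ is needed.

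Two questions remain. We gave efficient state preparation for the pool of Section II, but not for the encodings that attain the sharp constants in (B). For two modes with arbitrary distinguishability, we have determined $F^*(N,2)=\Theta(\sqrt N)$ but not its leading constant.
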